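# Functoriality of enhanced parameters for supercuspidal L-packets: non-regular parameters and all inner forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Mezo proved Solleveld's functoriality formula for Kaletha's supercuspidal $L$-packets when the groups are quasi-split and both parameters are regular. We remove both hypotheses. We construct a single family of parametrizations of all these packets, on all inner forms, for which the formula holds for all homomorphisms at once, including outer automorphisms.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with residue field $k$ of odd characteristic $p$, separable closure $F^s$, Galois group $\Gamma$ and Weil group $W_F$. We work with connected reductive groups $G$ under the hypotheses of [K21]: $G$ splits over a tame extension, $p$ is good for $G$, and $p$ does not divide the order of the centre of $G_{\rm sc}$. A *supercuspidal parameter* is a discrete parameter $\varphi:W_F\to{}^LG$ that maps wild inertia into a torus. Kaletha attaches to it a packet $\Pi_\varphi(G)$.

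This includes the setting of [BM]. If $G$ is tame, is not a torus, and $p$ does not divide the order of its Weyl group, then the conditions on $p$ and on wild inertia are automatic.

Call an $F$-homomorphism $\eta:G\to G'$ *central* if $\ker d\eta$ is central and the cokernel is abelian. It then induces an isomorphism $G_{\rm sc}\to G'_{\rm sc}$. Borel [Bo, 10.3(5)] predicted that pull-back along $\eta$ respects $L$-packets. Solleveld [So, Conjecture 2] predicted the exact decomposition of the pull-back in terms of enhanced parameters.

### Previous results

* Bourgeois and Mezo [BM] proved Borel's prediction for Kaletha's packets on quasi-split groups, and noted that this part of their argument applies to inner forms. They proved Solleveld's formula when the groups are quasi-split and **both** parameters are regular. There the component groups are abelian and all multiplicities are $0$ or $1$. They left open the non-regular case and the case of inner forms.
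* Kaletha [K21] parametrized each supercuspidal packet. His bijection depends on choices made for each group separately.
* Solleveld and Xu [SX] showed that in depth zero these choices can be made equivariant for depth-zero twists and for the normalizer of a Levi subgroup. Abe and Ohara [AO] showed that they can be made compatible with the cocycle of unramified self-twists.
* Solleveld [So] proved his conjecture for other classes, including unipotent representations and inner forms of $\mathrm{GL}_n$, $\mathrm{SL}_n$ and $\mathrm{PGL}_n$. Fujii [Fu] proved functoriality, with changes of rigidification, for essentially unipotent supercuspidal representations.

### The theorem

Let $G$ be quasi-split with a fixed $F$-pinning. Put $H=G_{\rm sc}$, $Z=Z(H)$ and $\hat Z=Z(\hat G_{\rm sc})$. Let $\mathcal E\to\Gamma$ be Kaletha's gerbe (§2.3). A rigid cocycle $z\in Z^1(Z\to H)$ defines a character $\zeta_z$ of $\hat Z$ and an inner form $G_z$, with
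$$G_z(F)=\{g\in G(F^s): z(\sigma)\sigma(g)z(\sigma)^{-1}=g\text{ for all }\sigma\in\mathcal E\}.$$
Every inner form arises in this way.

Let $\mathcal S_\varphi\subset\hat G_{\rm sc}$ be the preimage of $\mathrm{Cent}(\varphi,\hat G)Z(\hat G)/Z(\hat G)$. It is finite, and it is the group used in [So]. Write $\mathrm{Irr}(\mathcal S_\varphi,\zeta_z)$ for its irreducible representations on which $\hat Z$ acts by $\zeta_z$.

A cocycle $c\in Z^1(W_F,Z(\hat G))$ defines a character $\omega_c$ of $G_z(F)$ [Bo, 10.2]. For $s\in\mathcal S_\varphi$ and $y\in Z^1(\mathcal E,Z)$ put
$$c_s(w)=s\cdot\mathrm{Ad}\varphi(w)(s)^{-1}\in\hat Z,\qquad \tau_y(s)=\langle c_s,y\rangle ,$$
where the duality pairing is defined in (5.1). Then $\tau_y$ is a character of $\mathcal S_\varphi$.

Any central homomorphism $\eta:G_z\to G'_{z'}$ equals $\mathrm{Ad}(b)\circ\eta_0$, where $\eta_0:G\to G'$ is an $F$-homomorphism preserving the pinnings and $b\in G'_{\rm sc}(F^s)$. Define a central cocycle $y_\eta$ by
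$$b\,\eta_0(z(\sigma))\,\sigma(b)^{-1}=y_\eta(\sigma)z'(\sigma).$$
If $\varphi={}^L\eta_0\circ\varphi'$, then $\hat\eta_0$ identifies $\mathcal S_{\varphi'}$ with a subgroup of $\mathcal S_\varphi$.

**Theorem.** *There is a family of bijections*
$$\mathrm{Irr}(\mathcal S_\varphi,\zeta_z)\to\Pi_\varphi(G_z),\qquad\rho\mapsto\pi_z(\varphi,\rho),$$
*defined for all $G$, all $z$ and all supercuspidal $\varphi$, and invariant under $\hat G$-conjugation of $(\varphi,\rho)$, with the following properties.*

**(a)** *For every central $\eta:G_z\to G'_{z'}$ and every $(\varphi',\rho')$, with $\varphi={}^L\eta_0\circ\varphi'$,*
$$\pi_{z'}(\varphi',\rho')\circ\eta\;\cong\bigoplus_{\rho\in\mathrm{Irr}(\mathcal S_\varphi,\zeta_z)}\mathrm{Hom}_{\mathcal S_{\varphi'}}\big(\rho,\ \rho'\otimes\tau_{y_\eta}\big)\otimes\pi_z(\varphi,\rho).$$
*If $\eta=\mathrm{Ad}(g)$ with $g\in (G_z)_{\rm ad}(F)$, then $\tau_{y_\eta}(s)=\omega_{c_s}(g)$.*

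**(b)** *$\pi_z(c\varphi,\rho)\cong\omega_c\otimes\pi_z(\varphi,\rho)$ for all $c\in Z^1(W_F,Z(\hat G))$.*

**(c)** *Let $S$ be the torus attached to $\varphi$, and $\pi_j$ the representation attached to an admissible embedding $j:S\to G_z$. There is an admissible embedding $j_0:S\to G$, independent of $z$, such that the multiplicity of $\pi_z(\varphi,\rho)$ in $\pi_j$ is the multiplicity of the Tate–Nakayama character $\mathrm{inv}(j_0,j)$ in $\rho|_{\mathcal S_\varphi\cap\hat S_{\rm sc}}$.*

**(d)** *Let $z=1$, and let $\mathfrak w$ be the Whittaker datum given by the pinning and a fixed additive character. If $\bigoplus_j\pi_j$, summed over $G(F)$-classes, has a one-dimensional space of $\mathfrak w$-Whittaker functionals, then $\pi_1(\varphi,\mathbf 1)$ is the $\mathfrak w$-generic member.*

Part (a) is Solleveld's conjecture for these packets. For regular parameters, (c) says that the bijection is the Tate–Nakayama bijection used in [BM], so the theorem extends both main theorems of [BM]. What is new is that $\mathcal S_\varphi$ may be non-abelian, multiplicities may exceed one, the groups need not be quasi-split, and one family works for every $\eta$. In particular the family is equivariant under all $F$-automorphisms.

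The construction involves choices. We do not prove that the family is unique, and we prove no endoscopic character identities.

### Method

We construct one vector space $V$ on which all groups with a given $G_{\rm sc}$ act, in such a way that the commutant of $G_z(F)$ is spanned by $\mathcal S_\varphi$. Part (a) then follows from the double commutant theorem. Letting $\mathcal S_\varphi$ act by intertwining operators is the approach of [HS] for $\mathrm{SL}_n$. The use of chain-level duality for tori comes from [K21, §4.5] and [K22].

The main additional ingredient is §3. It splits the relevant central extensions over the full automorphism group of the root system, with no case analysis by Dynkin type. It uses the fact that the Tits cocycle comes from rank one (compare [LS], [DW]).

## 2. Results that we use

### 2.1 Representations

Here $G$ need not be quasi-split. A *pair* is a tame $F$-non-singular elliptic pair $(S,\theta)$ [K21, Definition 3.4.1]. Being a pair depends only on the pull-back to $G_{\rm sc}$.

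Let $R$ be the root system, $E$ the splitting field of $S$, and $\theta_\alpha=\theta\circ N_{E/F}\circ\alpha^\vee$. The roots with $\theta_\alpha$ tame form a Levi subsystem $R^0$, in which inertia preserves a positive system. The pair determines twisted Levi subgroups $G^0\subset\dots\subset G^d=G$, depths $r_i$, and a point $x$ of the reduced building. Put
$$U_G=G^0(F)_{x,0+}G^1(F)_{x,r_0/2}\cdots G^d(F)_{x,r_{d-1}/2},$$
$$K_G=S(F)G^0(F)_{x,0}U_G,\qquad \bar K=(G^0/Z(G))(F)_x .$$
For a Howe factorization $(\phi_{-1},\dots,\phi_d)$ of $\theta$, the twisted Yu construction gives
$$\pi_{(S,\theta)}=\text{c-Ind}_{K_G}^{G(F)}(\kappa_G\otimes\Lambda_G).$$
We use the following facts.

**(R1)** $\Lambda_G$ is Yu's representation of $G^0(F)_xU_G$ attached to $\phi_0,\dots,\phi_d$, twisted by the sign character $\epsilon$ of [FKS]. Its restriction to $U_G$ is irreducible, and the class of this restriction does not depend on the factorization. For $g\in G^0(F)_x$,
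$$\Lambda_G(g)=\textstyle\prod_{i\ge0}\phi_i(g)\cdot\mathcal W(g).$$
Here $\mathcal W$ is a representation of $\bar K$: the tensor product of $\epsilon$ with the Weil representations of Yu's symplectic spaces. Its class depends only on $(S,\theta)$. The $\phi_i$ with $i\geq 0$ are trivial on $G^0_{\rm sc}(F)$. Howe factorizations, $\Lambda_G$ and $\mathcal W$ are compatible with pull-back along central homomorphisms. See [Yu], [HM, Proposition 4.24], [K19, §3.6], [FKS, §4.1], [Bou] and [BM, §§2–3].

**(R2)** Let $\mathsf H$ be the reductive quotient of $G^0_{\rm sc}$ at $x$. The pair induces a maximal torus $\mathsf S\subset\mathsf H$ and a non-singular character $\vartheta$ of $\mathsf S(k)$. Realize $\kappa=\pm R_{\mathsf S}\vartheta$ in the cohomology of a Deligne–Lusztig variety. Conjugation by $t\in\mathsf S_{\rm ad}(k)$ on that variety gives operators $\mathsf I_t$ on $\kappa$. Then $\kappa_G$ is the representation on this space in which $U_G$ acts trivially, $G^0_{\rm sc}(F)_{x,0}$ acts through $\kappa$, and $s\in S(F)$ acts by $\phi_{-1}(s)\mathsf I_s$. See [K19, §3.4.4] and [K21, §3.3 and Appendix D].

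**(R3)** $\pi_{(S,\theta)}$ is a finite direct sum of irreducible supercuspidal representations and does not depend on the factorization. Pairs that are not $G(F)$-conjugate give disjoint representations. Moreover
$$\dim\mathrm{End}_{G(F)}\pi_{(S,\theta)}=|N_G(S)(F)_\theta/S(F)|.$$
See [K21, §3.4, Corollary 3.4.7]; twisting by $\epsilon$ does not affect these statements. A rational Weyl group element fixing $\theta$ lies in the Weyl group of $R^0$ [K19, §3.6].

We omit maps such as $G_{\rm sc}\to G$ from the notation. We have $G^i(F)_{x,r}=S(F)_r\,G^i_{\rm sc}(F)_{x,r}$ for $r>0$, as one sees on the graded pieces. The same holds for $i=r=0$, by Lang's theorem. Hence
$$K_G=S(F)\,G^0_{\rm sc}(F)_{x,0}\,U_{G_{\rm sc}}=S(F)\,K_{G_{\rm sc}}.\tag{2.1}$$

### 2.2 Parameters

The references are [K21, §§4.1–4.2] and [FKS, §4.2]. A supercuspidal parameter $\varphi$ canonically determines a maximal torus $\hat S\subset\hat G$ that it normalizes, and hence an $F$-torus $S$. It also determines $\chi$-data $(\chi_\alpha)$, called $\chi''$ in those references. Both depend only on the image of $\varphi$ modulo $Z(\hat G)$.

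Conjugate $\varphi$ so that $\hat S$ is the pinned torus. Langlands and Shelstad [LS, §2.6] attach to the $\chi$-data a homomorphism $\ell:W_F\to N(\hat S_{\rm sc})\rtimes W_F$. Write $\varphi=\varphi_S\cdot\ell$ with $\varphi_S\in Z^1(W_F,\hat S)$, and let $\theta$ be the character attached to $\varphi_S$.

Over $F^s$, the torus $S$ is the pinned torus of $G$. An *admissible embedding* is an $F$-embedding $j:S\to G_z$ conjugate to this inclusion. Each $(jS,\theta\circ j^{-1})$ is a pair, and $\Pi_\varphi(G_z)$ is the set of constituents of the representations $\pi_j=\pi_{(jS,\theta\circ j^{-1})}$.

Write $F_\alpha\supset F_{\pm\alpha}$ for the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The root is *symmetric* if they differ. We need two properties of the $\chi$-data.

**(X1)** They are defined naturally in terms of the $\Gamma$-root system $R$ and the restrictions of the $\theta_\alpha$ to $1+\mathfrak p_E$.

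**(X2)** For $\alpha\in R^0$, $\chi_\alpha$ is unramified. Otherwise $\chi_\alpha=\chi_{\bar\alpha}\circ N_{F_\alpha/F_{\bar\alpha}}$, where $\bar\alpha=\alpha|_{Z(G^0)^\circ}$. The character $\chi_{\bar\alpha}$ is unramified unless $F_{\bar\alpha}/F_{\pm\bar\alpha}$ is ramified quadratic. In that case it is the quadratic residue character on units.

### 2.3 Rigid cohomology

See [K16, §§3–4] and, in positive characteristic, [Di]. We only use central subgroups $Z$ of order prime to $p$, so only the prime-to-$p$ quotient of the band of the gerbe matters. In every characteristic we may therefore regard the gerbe as a group extension $\mathcal E$ of $\Gamma$. Then $Z^1(Z\to H)$ is the set of continuous cocycles $\mathcal E\to H(F^s)$ that map the band into $Z$. Let $I_\Gamma$ be the augmentation ideal.

**(C1)** For an anisotropic torus $S\supset Z$ there is a functorial isomorphism $X_*(S/Z)/I_\Gamma X_*(S)\cong H^1(Z\to S)$. For $Z=1$ it is the Tate–Nakayama isomorphism.

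**(C2)** For $H$ simply connected with centre $Z$, the map $z\mapsto\zeta_z$ is a bijection from $H^1(Z\to H)$ to the characters of $\hat Z$. For an anisotropic maximal torus $S$, the map $H^1(Z\to S)\to H^1(Z\to H)$ is restriction of characters from $\hat S_{\rm sc}$ to $\hat Z$.

## 3. Extending characters to normalizers

Consider a pinned split reductive group over a field of characteristic different from $2$. Let $T$ be its maximal torus, $R$ its roots and $A$ its group of pinned automorphisms. Put $W^+=W(R)\rtimes A$.

Let $\mathbb V$ be the symplectic space with basis $(e_\alpha)_{\alpha\in R}$ in which $e_\alpha$ pairs only with $e_{-\alpha}$, and $(e_\alpha,e_{-\alpha})=1$ for $\alpha>0$. Let $M$ be the group of pairs $(u,g)\in W^+\times\mathrm{Sp}(\mathbb V)$ such that $g$ maps the line of $e_\alpha$ to that of $e_{u\alpha}$ for all $\alpha$. The kernel of $M\to W^+$ is the diagonal torus $T_R=\{(t_\alpha):t_{-\alpha}=t_\alpha^{-1}\}$.

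**Lemma 3.1.** *There is a homomorphism $\mu:M\to N(T)\rtimes A$ over $W^+$, defined over the prime field, with $\mu(t)=\prod_{\alpha>0}\alpha^\vee(t_\alpha)$ on $T_R$.*

*Proof.* The given map on $T_R$ is $W^+$-equivariant. Define $m(u)\in M$ by $m(u)e_\alpha=-e_{u\alpha}$ if $\alpha>0>u\alpha$, and $m(u)e_\alpha=e_{u\alpha}$ otherwise.

For $\gamma>0$, the element $m(u)m(v)m(uv)^{-1}$ multiplies $e_\gamma$ by $-1$ if $u^{-1}\gamma<0<v^{-1}u^{-1}\gamma$, and fixes $e_\gamma$ otherwise. By [LS, Lemma 2.1.A], the Tits section satisfies $n(u)n(v)n(uv)^{-1}=\prod\gamma^\vee(-1)$, with the product over the same $\gamma$. So $t\,m(u)\mapsto\mu(t)n(u)$ is a homomorphism. ∎

When a Galois group acts on $R$, we have $T_R=\prod_OT_O$, where $O$ runs over the orbits of the Galois group together with $-1$.

**Transfer principle.** Let $\prod_OD_O$ be an abelian normal subgroup of a group $M'$ that permutes its finitely many factors, and let $\nu=\prod_O\nu_O$ be an $M'$-invariant character of it. Suppose each $\nu_O\circ\mathrm{pr}_O$ extends to a character of the stabilizer of $O$ in $M'$. Then $\nu$ extends to $M'$.

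Indeed, composing such an extension with the transfer map gives a character of $M'$. On $\prod_O D_O$ it restricts to the product of the $\nu_{O'}$ over the $M'$-orbit of $O$. Multiply these characters over the orbits.

**Lemma 3.2.** *Let $\mathbb F$ be $k$ or $F$. Let $H$ be a pinned quasi-split reductive $\mathbb F$-group, simply connected if $\mathbb F=F$. Let $S$ be the twist of $T$ by a homomorphism $\Gamma_{\mathbb F}\to W^+$ that lifts the action defining $H$, and let $\theta$ be a character of $S(\mathbb F)$. If $\mathbb F=F$, assume that $S$ is tame and that inertia preserves a positive system in $R^0$. Let $\mathcal A\subset W^+$ consist of the elements that commute with $\Gamma_{\mathbb F}$ and fix $\theta$.*

*Then some conjugate of $T\subset H$ is an $\mathbb F$-embedding $j_0:S\to H$ with the following property. The stabilizer $\mathcal N$ of $(j_0S,\theta)$ in $H(\mathbb F)\rtimes A^{\Gamma_{\mathbb F}}$ maps onto $\mathcal A$, and $\theta$ extends to a character $\tilde\theta$ of $\mathcal N$.*

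*Proof.* **Step 1: $a$-data.** Put $R^0=R$ if $\mathbb F=k$. "Root of unity" will mean one of order prime to $p$. We choose $a_\alpha\in\mathbb F_\alpha^\times$ with $a_{\sigma\alpha}=\sigma(a_\alpha)$ and $a_{-\alpha}=-a_\alpha$.

For asymmetric $\alpha\in R^0$, take $a_\alpha=\pm1$. For symmetric $\alpha\in R^0$, the extension $\mathbb F_\alpha/\mathbb F_{\pm\alpha}$ is unramified or an extension of finite fields, so we can take $a_\alpha$ to be a root of unity.

For $\alpha\notin R^0$, fix a uniformizer $\varpi$ of $F$ and an additive character $\Psi$ that is trivial on $\mathfrak p_F$ but not on $\mathcal O_F$. Let $C_E\subset E^\times$ consist of the elements having a prime-to-$p$ power in $\varpi^{\mathbb Z}$. By tameness, $E^\times=C_E\times(1+\mathfrak p_E)$. If $r>0$ is the depth of $\theta_\alpha$, let $a_\alpha$ be the unique element of $C_E$ with
$$\theta_\alpha(1+X)=\Psi(\mathrm{tr}_{E/F}(a_\alpha X))\quad\text{whenever }\mathrm{val}(X)\ge r.\tag{3.1}$$
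Uniqueness gives the two required relations, and also
$$a_{u\alpha}=a_\alpha\qquad(u\in\mathcal A,\ \alpha\notin R^0).\tag{3.2}$$

**Step 2: the embedding.** Put $f_\alpha=a_\alpha e_\alpha$ for $\alpha>0$ and $f_\alpha=e_\alpha$ for $\alpha<0$. Then $(f_\alpha,f_{-\alpha})=a_\alpha$ for all $\alpha$. The semilinear Galois action $f_\alpha\mapsto f_{\sigma\alpha}$ respects the form, so it is the twist of the split action by a cocycle in $M$.

Applying $\mu$ gives $n_\sigma\rtimes\sigma_A$, where $\sigma_A\in A$ is the action defining $H$ and $n_\sigma$ is a cocycle in $H$. Since $H^1(\mathbb F,H)=1$, we can write $n_\sigma=h_0^{-1}\sigma(h_0)$. Then $j_0=\mathrm{Ad}(h_0)$ is defined over $\mathbb F$.

Let $M'$ be the group of rational points of the twisted form of $M$ that lie over $\mathcal A$. Then $\mathrm{Ad}(h_0)\circ\mu$ maps $M'$ into $\mathcal N$. The elements of $M'$ over $u$ are the maps
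$$f_\alpha\mapsto y_\alpha f_{u\alpha},\qquad y_{\sigma\alpha}=\sigma(y_\alpha),\quad y_\alpha y_{-\alpha}=a_\alpha/a_{u\alpha}.$$
These equations can be solved in roots of unity. Outside $R^0$ use (3.2). On asymmetric orbits in $R^0$ it is clear. On symmetric orbits in $R^0$ use the surjectivity of the norm for finite fields. So $M'$ and $\mathcal N$ map onto $\mathcal A$.

Thus $\mathcal N$ is the push-out of $M'$ along $T_R(\mathbb F)\to S(\mathbb F)$. It suffices to extend the invariant character $\nu=\theta\circ\mu$ from $T_R(\mathbb F)$ to $M'$.

**Step 3: one orbit.** By the transfer principle, we may fix $O$ and extend $\nu_O$ to $M_O$, the image of the stabilizer of $O$ in $\mathrm{GL}(\mathbb V_O)$. Here $\mathbb V_O$ is the span of the $f_\beta$ with $\beta\in O$. The group $M_O$ is an extension of a group $B$ of permutations of $O$ by $T_O(\mathbb F)$. It suffices to find a subgroup $C\subset M_O$ mapping onto $B$ such that $\nu_O|_{C\cap T_O}$ extends to $C$.

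*Case $O\not\subset R^0$.* By (3.2) we can take for $C$ the permutation matrices $f_\beta\mapsto f_{u\beta}$. Then $C\cap T_O=1$.

*Case $O\subset R^0$ asymmetric.* The permutations of $O$ commuting with the Galois action and with $-1$ form a group $B_1\times\{\pm1\}$, where $B_1$ preserves both Galois orbits. Let $B_1$ act by permutation matrices, and let $i(f_\beta)=a_\beta f_{-\beta}$. These maps are rational and symplectic, $i$ commutes with $B_1$, and $i^2=-1$. Take $C=M_O\cap(B_1\times\langle i\rangle)$. Then $C\cap T_O=\{\pm1\}$, and both of its characters extend to $B_1\times\langle i\rangle$.

*Case $O\subset R^0$ symmetric.* Let $C$ consist of the elements whose entries $y_\beta$ are roots of unity. It maps onto $B$ by Step 2. Fix $\alpha\in O$. Each $u\in B$ satisfies $u\alpha=\sigma\alpha$ for a unique $\sigma\in\mathrm{Aut}(\mathbb F_\alpha/\mathbb F)$. Let $B_0$ consist of those $u$ for which $\sigma$ fixes the roots of unity of $\mathbb F_\alpha$. Then $B_0$ is normal and $B/B_0$ is cyclic.

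For $u\in B_0$, every Galois-equivariant family $(y_\beta)$ of roots of unity satisfies $y_{u\beta}=y_\beta$. This applies to $(a_\beta)$ and to the entries of elements of $C$. So the permutation matrices of $B_0$ form a normal subgroup of $C$, which meets $T_O$ trivially. Now $C/B_0$ is an extension of a cyclic group by $C\cap T_O$, so every invariant character of $C\cap T_O$ extends. ∎

For $\mathbb F=k$, all embeddings as in the lemma are $H(k)$-conjugate by Lang's theorem. So the lemma applies to every maximal torus of a finite reductive group.

We now prove the analogue on the dual side. Let $H$ be simply connected over $F$, and let $(S,\theta,\ell)$ come from a supercuspidal parameter. Put $P=X_*(S/Z)=X^*(\hat S_{\rm sc})$. The coinvariants $P_\Gamma$ form the character group of the finite group $\hat S_{\rm sc}^\Gamma$. We apply Lemma 3.1 to $\hat H_{\rm sc}$, indexing its roots by $R$.

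**Lemma 3.3.** *There is a subgroup $\hat M\subset M(\mathbb C)$ with image $\mathcal A$ in $W^+$ such that $\mu(\hat M)$ commutes with $\ell(W_F)$. There is a function $\beta:\hat M\times P_\Gamma\to\mathbb C^\times$ with*
$$\beta(mm',\lambda)=\beta(m,m'\lambda)\,\beta(m',\lambda),\qquad\beta(t,\lambda)=\lambda(\mu(t))\quad(t\in\hat M\cap T_R).$$

*Proof.* The map $\ell$ is the Tits section multiplied by a cochain that splits the Tits cocycle. In [LS, §2.5] this cochain is constructed, by one formula, for any $\Gamma$-lattice containing $R$ as a $\pm\Gamma$-stable subset. Apply that construction to $X_*(T_R)$. We obtain a homomorphism $r:W_F\to M(\mathbb C)$ that induces $\ell$ through $\mu$. By the formula, $W_{F_\alpha}$ acts on $e_\alpha$ through $\chi_\alpha$.

Let $\hat M$ be the group of elements over $\mathcal A$ that commute with $r(W_F)$. If $u\in\mathcal A$, then $\chi_{u\alpha}=\chi_\alpha$ by (X1). So some monomial map over $u$ commutes with $r(W_F)$. It multiplies the symplectic form by a constant on each $\mathbb V_O$, and we can rescale it to be symplectic. Hence $\hat M$ maps onto $\mathcal A$, with kernel $\prod_OT_O^\Gamma$.

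*We claim that for $\lambda\in P_\Gamma$ the character $\lambda\circ\mu$ of this kernel extends to the stabilizer of $\lambda$ in $\hat M$.* We use the transfer principle. For asymmetric $O$ we have $T_O^\Gamma=\mathbb C^\times$, which has trivial image in the finite group $\hat S_{\rm sc}^\Gamma$. For symmetric $O=\Gamma\alpha$ we have $T_O^\Gamma=\{\pm1\}$, and it suffices to extend $t\mapsto t_\alpha$ to the stabilizer of $O$.

Define $F'\subset F_\alpha$ by $W_{F'}=\{w:w\alpha\in\mathcal A\alpha\}$. We first show that $\chi_\alpha$ is trivial on $\ker N_{F_\alpha/F'}$. This is clear if $\chi_\alpha$ is unramified. Otherwise (X2) shows that $\alpha\notin R^0$, that $F_{\bar\alpha}/F_{\pm\bar\alpha}$ is ramified quadratic, that $e(F_\alpha/F_{\bar\alpha})$ is odd, and that $\chi_\alpha$ is the quadratic residue character on units.

If $\sigma\bar\alpha=\pm\bar\alpha$, then $\sigma\alpha\mp\alpha\in\mathbb QR^0$. The two roots have equal length and $R^0$ is a Levi subsystem, so $\sigma\alpha^\vee\mp\alpha^\vee\in\mathbb ZR^{0\vee}$. By (3.1), $\sigma(a_\alpha)=\pm a_\alpha$. Thus $a_\alpha$ lies in $F_{\bar\alpha}$ and has trace zero in $F_{\pm\bar\alpha}$. Its normalized valuation is therefore odd in $F_{\bar\alpha}$, and hence odd in $F_\alpha$. By (3.2), $a_\alpha\in F'$. So $e(F_\alpha/F')$ is odd, and the quadratic residue character is trivial on $\ker N_{F_\alpha/F'}$.

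By class field theory, $\chi_\alpha$ extends to a character $\chi'$ of $W_{F'}$. For $m\in\hat M$ stabilizing $O$, choose $w\in W_{F'}$ with $m\alpha=w\alpha$, and define $\delta(m)$ by
$$m\,e_\alpha=\delta(m)\,\chi'(w)^{-1}r(w)e_\alpha .$$
This does not depend on $w$. It is multiplicative because $\hat M$ commutes with $r(W_F)$, and it extends $t\mapsto t_\alpha$. The claim follows.

In each $\hat M$-orbit in $P_\Gamma$, choose a point $\lambda_0$, an extension $\tilde\lambda_0$ as in the claim, and elements $m_\lambda$ with $m_\lambda\lambda_0=\lambda$. Put $\beta(m,\lambda)=\tilde\lambda_0(m_{m\lambda}^{-1}m\,m_\lambda)$. ∎

## 4. Equivariant intertwining operators

**Proposition 4.1.** *Let $(\mathsf H,\mathsf S,\vartheta,\kappa)$ be as in (R2), and let $\mathsf A=\mathrm{Aut}_k(\mathsf H,\mathsf S,\vartheta)$. The action $\mathsf I$ of $\mathsf S_{\rm ad}(k)$ extends to an action of $\mathsf A$ with $\mathsf I_a\kappa(h)=\kappa(a(h))\mathsf I_a$. The operators $\mathsf I_n\kappa(n)^{-1}$, for $n$ running through representatives of $N_{\mathsf H}(\mathsf S)(k)_\vartheta/\mathsf S(k)$, are linearly independent.*

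*Proof.* Embed $\mathsf H$ in a group $\mathsf H'$ with connected centre and the same derived group. Extend $(\mathsf S,\vartheta)$ to $(\mathsf S',\vartheta')$. The representation $\pm R_{\mathsf S'}\vartheta'$ is realized on the space of $\kappa$ by $ht\mapsto\vartheta'(t)\kappa(h)\mathsf I_t$.

The character $\vartheta'$ is in general position [DL, 5.16]. So this representation is irreducible, is independent of the Borel subgroup used, and occurs once in the Gelfand–Graev representation [DL, 6.8, 4.3, 10.7]. Hence $\kappa$ is an irreducible representation of $X_0=\mathsf H(k)\rtimes\mathsf S_{\rm ad}(k)$, and its class is invariant under $X=\mathsf H(k)\rtimes\mathsf A$. It has a unique Whittaker line for the generic character attached to a fixed $k$-pinning.

Let $B=\{(h,a)\in X:\mathrm{Ad}(h)a\text{ preserves the pinning}\}$. Since $X_0$ maps onto $\mathsf H_{\rm ad}(k)$, we have $X=X_0B$. The group $B\cap X_0$ consists of the elements $(s^{-1},\mathrm{Ad}\,s)$ with $s\in\mathsf S(k)$, and such an element acts by the scalar $\vartheta(s)^{-1}$.

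The map $(h,a)\mapsto h^{-1}\rtimes\mathrm{Ad}(h)a$ identifies $B$ with the group $\mathcal N$ of Lemma 3.2, and sends $(s^{-1},\mathrm{Ad}\,s)$ to $s$. Let $\tilde\vartheta$ be the character given by that lemma.

For $b\in B$, an operator intertwining the $X_0$-representation $\kappa$ with its $b$-conjugate is unique up to a scalar and preserves the Whittaker line. Normalize it to act on that line by $\tilde\vartheta(b)^{-1}$. These operators are multiplicative in $b$ and agree with $\kappa$ on $B\cap X_0$. So they extend $\kappa$ to $X$.

Finally, conjugation by $\mathsf I_t$, for $t\in\mathsf S'(k)$, multiplies $\mathsf I_n\kappa(n)^{-1}$ by $\vartheta'(ntn^{-1})\vartheta'(t)^{-1}$. These characters of $t$ are distinct, because $\vartheta'$ is in general position. ∎

**Proposition 4.2.** *Let $H$ range over simply connected groups, quasi-split or not. For each pair $\mathbf p=(S,\theta)$ in $H$ one can choose a model $\pi_{\mathbf p}$ of $\pi_{(S,\theta)}$, and isomorphisms $I_g:\pi_{\mathbf p}\to\pi_{g\mathbf p}$ for $g\in H_{\rm ad}(F)$, with the following properties.*

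1. *$I_{gg'}=I_gI_{g'}$ and $I_g\pi_{\mathbf p}(h)=\pi_{g\mathbf p}(ghg^{-1})I_g$. For $s\in S(F)$, $I_s=\theta(s)^{-1}\pi_{\mathbf p}(s)$ on $\pi_{\mathbf p}$.*
2. *For every $F$-isomorphism $f:H\to H'$ there are isomorphisms $I_f:\pi_{\mathbf p}\to\pi_{f\mathbf p}$ with $I_f\pi_{\mathbf p}(h)=\pi_{f\mathbf p}(f(h))I_f$ and $I_fI_g=I_{f(g)}I_f$.*
3. *Let $G_{\rm sc}=H$, and let $(S_G,\theta_G)$ pull back to $\mathbf p$. Then $hs\mapsto\theta_G(s)\pi_{\mathbf p}(h)I_s$ is a representation of $H(F)S_G(F)\subset G(F)$, and it induces $\pi_{(S_G,\theta_G)}$.*
4. *The operators $I_n\pi_{\mathbf p}(n)^{-1}$, for $n$ running through representatives of $N_H(S)(F)_\theta/S(F)$, form a basis of $\mathrm{End}_{H(F)}\pi_{\mathbf p}$.*

*Proof.* Fix $\mathbf p$, and write $K=K_H$ and $U=U_H$. Let $N$ be the stabilizer of $\mathbf p$ in $H_{\rm ad}(F)$. By (R3), $N\subset\bar K$.

**Step 1: the Heisenberg factor.** Call a group $G'$ with $G'_{\rm sc}=H$ *large* if $G'(F)\to H_{\rm ad}(F)$ is onto. Any $G$ as in (3) embeds in the large group $(G\times T_1)/Z$, where $T_1\supset Z$ is a tame induced torus, and $\theta_G$ extends. So we may compute $\pi_{(S_G,\theta_G)}$ with a Howe factorization pulled back from a large group $G'$.

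Then $G'^0(F)_x$ maps onto $\bar K$. By (R1), $\Lambda_{G'}|_U$ and $\mathcal W$ combine to a representation $\Lambda$ of $U\rtimes\bar K$.

The class of $\Lambda$ depends only on $\mathbf p$. Indeed, two such representations have isomorphic irreducible restrictions to $U$, so they differ by a character of $\bar K$. Both restrict to $\mathcal W$ on $\bar K$. The trace of $\mathcal W$ vanishes nowhere, because the squared absolute value of the trace of $g$ in a finite Weil representation is the number of vectors fixed by $g$. So the character is trivial. In particular the class of $\Lambda$ is invariant under $\mathrm{Aut}_F(H,\mathbf p)$.

**Step 2: the operators.** The group $\mathrm{Aut}_F(H,\mathbf p)$ maps to $\mathsf A$. Fix an action $\mathsf I$ as in Proposition 4.1. By (R1), (R2) and Step 1, every inducing representation $\xi_G=\kappa_G\otimes\Lambda_G$ can be realized on the one space $\kappa\otimes\Lambda$, with
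$$\xi_G(u)=1\otimes\Lambda(u),\qquad\xi_G(h)=\kappa(h)\otimes\mathcal W(h),\qquad\xi_G(s)=\theta_G(s)\,\mathsf I_s\otimes\mathcal W(s)$$
for $u\in U$, $h\in H^0_{\rm sc}(F)_{x,0}$ and $s\in S_G(F)$. These elements generate $K_G$, by (2.1).

For $n\in N$, these formulas show that $\mathsf I_n\otimes\mathcal W(n)$ intertwines $\xi_H$ with its $n$-conjugate. On $\pi_{\mathbf p}=\text{c-Ind}_K^{H(F)}\xi_H$ define
$$(I_nv)(h)=(\mathsf I_n\otimes\mathcal W(n))\,v(n^{-1}hn).$$
This gives (1) for elements of $N$.

By (2.1), the preimage of $K_G$ in $H(F)$ is $K$. So restriction of functions identifies $\text{c-Ind}_{K_G}^{H(F)S_G(F)}\xi_G$ with $\pi_{\mathbf p}$, and $s\in S_G(F)$ then acts by $\theta_G(s)I_s$. This proves (3).

**Step 3: all pairs.** The class of $\pi_{\mathbf p}$ as a representation of $H(F)\rtimes N$ is invariant under each $f\in\mathrm{Aut}_F(H,\mathbf p)$: use $\mathsf I_f$ on $\kappa$ and an intertwiner from Step 1 on $\Lambda$. Make the construction for one $(H,\mathbf p)$ in each isomorphism class, and transport it to the others. The resulting classes are compatible with all isomorphisms.

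An equivariant vector bundle on an $H_{\rm ad}(F)$-orbit of pairs is the same thing as a representation of one stabilizer. We therefore obtain bundles satisfying (1). For an isomorphism $f$, the bundle for $H$ and the pull-back of the bundle for $H'$ have isomorphic fibres as representations of $H(F)\rtimes N$. So they are isomorphic, which is (2).

**Step 4: the basis.** The operators $I_n\pi_{\mathbf p}(n)^{-1}$ commute with $H(F)$, are multiplicative in $n$, and are scalar on $S(F)$. By (R3), only linear independence remains.

The operator for $n$ sends functions supported on $K$ to functions supported on $Kn$. So it suffices to treat $n\in K\cap H^0(F)=S(F)H^0_{\rm sc}(F)_{x,0}$, and we may take $n\in H^0_{\rm sc}(F)_{x,0}$. On functions supported on $K$, the operator is then $\mathsf I_n\kappa(n)^{-1}\otimes1$.

If $n$ centralizes $\mathsf S$, then it fixes the inertia-invariant cocharacters in the coroot lattice of $R^0$. These include a regular one, so $n\in S$. Thus distinct classes modulo $S(F)$ remain distinct modulo $\mathsf S(k)$, and Proposition 4.1 applies. ∎

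## 5. Duality for tori

The tori in this section need not be tame. Write $\theta_c$ for the character of $S(F)$ attached to $c\in Z^1(W_F,\hat S)$. For $\hat t\in\hat S$, put $\partial\hat t(w)=\hat t\,w(\hat t)^{-1}$. The next lemma is a form of [KS, §A.3]. We include the proof to fix the signs.

**Lemma 5.1.** *Let $X=X_*(S)$, and let $X^0$ be the kernel of the norm. There is a homomorphism $\psi:X^0\to Z^1(\Gamma,S)$ inducing the Tate–Nakayama isomorphism $X^0/I_\Gamma X\cong H^1(F,S)$. Put*
$$D(S)=\{(t,x)\in S(F^s)\times X^0:\ t^{-1}\sigma(t)=\psi(x)(\sigma)\text{ for all }\sigma\}.$$
*There is a bimultiplicative pairing $Z^1(W_F,\hat S)\times D(S)\to\mathbb C^\times$ with*
$$\langle c,(t,0)\rangle=\theta_c(t),\qquad\langle\partial\hat t,(t,x)\rangle=x(\hat t).$$
*Both $\psi$ and the pairing are functorial in $S$.*

*Proof.* Let $E$ be a Galois splitting field, and let $\sigma\mapsto\dot\sigma$ be a section of $W_{E/F}\to\Gamma_{E/F}$. Put $\gamma(\sigma,\nu)=\dot\sigma\dot\nu\,\dot{(\sigma\nu)}^{-1}\in E^\times$. The Tate–Nakayama cocycle is
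$$\psi(x)(\sigma)=\prod_{\nu\in\Gamma_{E/F}}(\sigma\nu x)(\gamma(\sigma,\nu)).$$

Let $C(X)$ be the group of $1$-chains of $W_{E/F}$ in $X$ modulo boundaries. It is generated by symbols $[w,x]$, additive in $x$, with $[ww',x]=[w,x]+[w',w^{-1}x]$. Put
$$d[w,x]=x-w^{-1}x,\qquad\Phi[w,x]=\prod_\nu(\nu x)\big(\dot\nu\,w\,\dot{(\nu w)}^{-1}\big),\qquad\langle c,[w,x]\rangle=x(c(w)).$$
Conjugating $\dot\nu w\dot{(\nu w)}^{-1}$ by $\dot\sigma$ gives $\gamma(\sigma,\nu)\cdot\dot{(\sigma\nu)}\,w\,\dot{(\sigma\nu w)}^{-1}\cdot\gamma(\sigma,\nu w)^{-1}$. Hence $(\Phi,d)$ maps $C(X)$ to $D(S)$.

The image of $d$ is $I_\Gamma X$ and its kernel is $H_1(W_{E/F},X)$. On that kernel, $\Phi$ is Langlands's isomorphism onto $S(F)$, which defines $\theta_c$ [La]. The group $D(S)$ is also an extension of $I_\Gamma X$ by $S(F)$. So $C(X)\cong D(S)$, and the transported pairing satisfies both formulas.

To make this independent of $E$, fix a cofinal tower of fields. Choose representatives of $W_E\backslash W_F$ so that those for the next field $E'$ are the products of representatives of $W_{E'}\backslash W_E$ with those for $E$. Passing to $E'$ replaces each argument in $\Phi$ by its transfer, and the transfer is the inclusion $E^\times\subset E'^\times$. So $\Phi$ is unchanged, and therefore so is $\psi$ on $I_\Gamma X$. To see that $\psi$ is unchanged on $X^0$, embed $S$ in $\mathrm{Res}_{E/F}S$, for which the two lattices coincide. ∎

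**Lemma 5.2.** *For $S$ anisotropic and $Z\subset S$ of order prime to $p$, the map $\psi$ extends to a homomorphism $X_*(S/Z)\to Z^1(Z\to S)$ that induces (C1) and is functorial in $(Z\to S)$.*

*Proof.* (Compare the explicit cocycles in [K16, §4.6].) Let $S_E$ be the torus with cocharacter lattice $\mathbb Z[\Gamma_{E/F}]/(\text{norm element})$, generated by $e$. For $n$ prime to $p$, consider the cocycles $\upsilon\in Z^1(S_E[n]\to S_E)$ of class $e/n$ with $\upsilon^n=\psi(e)$.

Such cocycles exist: take any cocycle in that class and correct it by a coboundary, using that $S_E(F^s)$ is $n$-divisible. Two of them differ by an element of the finite group $Z^1(\Gamma,S_E[n])$. These non-empty finite sets form an inverse system under the maps $e/n'\mapsto e/n$. Choose a compatible family $(\upsilon_{E,n})$.

For $\lambda\in X_*(S/Z)$, take $E$ splitting $S$ and $n$ killing $Z$. Let $\psi(\lambda)$ be the image of $\upsilon_{E,n}$ under the map $S_E\to S$ given by $e\mapsto n\lambda$. This is independent of $(E,n)$, additive and functorial. It extends the earlier $\psi$ because $\upsilon_{E,n}^n=\psi(e)$. ∎

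We fix these maps $\psi$ once and for all. Let $y\in Z^1(\mathcal E,Z)$, and let $c$ be a cocycle of $W_F$ in $\hat Z=\ker(\widehat{S/Z}\to\hat S)$. By (C1) there are $t_y\in S(F^s)$ and $\lambda_y\in X_*(S/Z)$ with $t_y^{-1}y(\sigma)\sigma(t_y)=\psi(\lambda_y)(\sigma)$. Their image $d_y$ lies in $D(S/Z)$. Define
$$\langle c,y\rangle=\langle c,d_y\rangle.\tag{5.1}$$
Other choices change $d_y$ by the image of $D(S)$, on which $c$ is trivial. The value is also independent of $S$, because any two tori $S_1,S_2\supset Z$ map to $(S_1\times S_2)/Z$.

## 6. A line bundle on the set of embeddings

A *seed* is a pinned quasi-split simply connected group $H$ with a supercuspidal parameter $\varphi_0$ whose torus $\hat S$ is the pinned torus. Fix a seed and write $\varphi_0=\varphi_S\ell$. Fix $j_0,\mathcal N,\tilde\theta,\hat M,\beta$ as in Lemmas 3.2 and 3.3, and identify $S$ with $j_0S\subset H$. Put $Q=X_*(S)$ and $P=X_*(S/Z)$.

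Let $\mathcal S^\sharp$ be the group of elements of $\hat H_{\rm sc}\rtimes A^\Gamma$ that fix $\varphi_0$, and let $\mathcal S_0=\mathcal S^\sharp\cap\hat H_{\rm sc}=\mathcal S_{\varphi_0}$. The data $\hat S$, $(\chi_\alpha)$ and $\theta$ are canonically attached to $\varphi_0$. So each $s\in\mathcal S^\sharp$ normalizes $\hat S$ and induces an element $u\in\mathcal A$. Hence
$$s=t\,\mu(m)\qquad\text{with }t\in\hat S_{\rm sc},\ m\in\hat M.$$

Conversely, $t\mu(m)$ fixes $\varphi_0$ exactly when $\varphi_S=u(\varphi_S)\,\partial t$. This can be solved for $t$, because $u$ fixes $\theta$. So there is an exact sequence
$$1\to\hat S^+\to\mathcal S_0\to\Omega\to1,$$
where $\Omega=\mathcal A\cap W(R)$ and $\hat S^+\subset\hat S_{\rm sc}$ is the preimage of $\hat S^\Gamma$. The character group of $\hat S^+$ is $P/I_\Gamma Q$.

A *lift* of the seed is a triple $\mathfrak l=(G,\iota,\varphi)$, where $\iota:H\to G$ is a central homomorphism preserving the pinnings and ${}^L\iota\circ\varphi=\varphi_0$. Let $S_{\mathfrak l}\subset G$ be the maximal torus containing $\iota(S)$, and write $\varphi=\varphi_{\mathfrak l}\,\ell$. By §2.2, the packet of $\varphi$ is built from $S_{\mathfrak l}$ and the character $\theta_{\mathfrak l}$ attached to $\varphi_{\mathfrak l}$.

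The group $\mathcal S^\sharp$ acts on lifts. If $s$ has image $u_0\in A^\Gamma$, then
$$s\mathfrak l=\big(G,\ \iota\circ u_0^{-1},\ \mathrm{Ad}(u_0^{-1}s)\varphi\big),$$
where $u_0^{-1}s\in\hat H_{\rm sc}$ is mapped to $\hat G$ by means of $\iota$.

For $z\in Z^1(Z\to H)$, let $J_z$ be the set of admissible embeddings $S\to H_z$. These extend uniquely to admissible embeddings $S_{\mathfrak l}\to G_z$. Put
$$\tilde J_z=\{(h,\lambda)\in H(F^s)\times P:\ h^{-1}z(\sigma)\sigma(h)=\psi(\lambda)(\sigma)\text{ for all }\sigma\}.$$
By (C1), the map $(h,\lambda)\mapsto j=\mathrm{Ad}(h)|_S$ is a surjection onto $J_z$. The class $\lambda_j\in P/I_\Gamma Q$ of $\lambda$ depends only on $j$; it is $\mathrm{inv}(j_0,j)$. By (C2),
$$j\mapsto\lambda_j\ \text{ is a bijection from }H_z(F)\backslash J_z\text{ to the characters of }\hat S^+\text{ extending }\zeta_z.\tag{6.1}$$

Let $g\in G_z(F)$, let $(h,\lambda)$ lie over $j$, and let $(h',\lambda')$ lie over $gj$. Then $\lambda-\lambda'\in Q$ and $h'^{-1}gh\in S_{\mathfrak l}$. Substituting $\sigma(h)=z(\sigma)^{-1}h\psi(\lambda)(\sigma)$, and likewise for $h'$, shows that $(h'^{-1}gh,\lambda-\lambda')\in D(S_{\mathfrak l})$. In particular $\lambda$ and $\lambda'$ have the same image in $P_\Gamma$. Put
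$$(h',\lambda'\mid g\mid h,\lambda)_{\mathfrak l}=\big\langle\varphi_{\mathfrak l},\,(h'^{-1}gh,\ \lambda-\lambda')\big\rangle .$$
This symbol is multiplicative under composition. For $g=1$ it does not depend on $\mathfrak l$.

Let $\mathcal L_j$ be the line spanned by vectors $[h,\lambda]$, one for each $(h,\lambda)$ over $j$, with the relations $[h,\lambda]=(h',\lambda'\mid1\mid h,\lambda)\,[h',\lambda']$. This defines a line bundle $\mathcal L^z$ on the set $J_z$. Each lift gives an action of $G_z(F)$ on it:
$$g_{\mathfrak l}[h,\lambda]=(h',\lambda'\mid g\mid h,\lambda)_{\mathfrak l}\,[h',\lambda'].$$
The stabilizer $jS_{\mathfrak l}(F)$ of $j$ acts on $\mathcal L_j$ by $\theta_{\mathfrak l}\circ j^{-1}$.

**Lemma 6.1.** *Let $G_{\rm sc}=H$ and $c\in Z^1(W_F,Z(\hat G))$. With the notation above, $\langle c,(h'^{-1}gh,\lambda-\lambda')\rangle=\omega_c(g)$. Moreover $\omega_c$ is trivial on $G_z(F)$ if and only if $c$ is a coboundary.*

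*Proof.* Take a $z$-extension $G_1\to G$ with kernel an induced torus $Z_1$, and put $D_1=G_1/H$. Lift $g$ to $g_1\in G_{1,z}(F)$. By definition $\omega_c(g)=\theta_c(\bar g_1)$, where $\bar g_1\in D_1(F)$ is the image of $g_1$. The element $(h'^{-1}g_1h,\lambda-\lambda')$ maps to $(\bar g_1,0)\in D(D_1)$. So the first claim follows from functoriality of the pairing.

The map $G_{1,z}(F)\to D_1(F)$ is onto because $H^1(F,H_z)=1$. The map $H^1(W_F,Z(\hat G))\to H^1(W_F,\hat D_1)$ is injective because $\hat Z_1^\Gamma$ is connected. This gives the second claim. ∎

**Proposition 6.2.**

1. *Let $\mathfrak l=(G,\iota,{}^L\eta_0\circ\varphi')$ and $\mathfrak l'=(G',\eta_0\iota,\varphi')$ be lifts. Then $g_{\mathfrak l}=\eta_0(g)_{\mathfrak l'}$. Replacing the parameter $\varphi$ of a lift by $c\varphi$ multiplies the action of $g$ by $\omega_c(g)$.*
2. *Each $s\in\mathcal S^\sharp$, with images $u\in\mathcal A$ and $u_0\in A^\Gamma$, defines an isomorphism $\mathcal L^z\to\mathcal L^{u_0(z)}$ over $j\mapsto u_0\circ j\circ u^{-1}$. These isomorphisms are multiplicative in $s$, and $s\circ g_{\mathfrak l}=g_{s\mathfrak l}\circ s$. The group $\hat S^+$ acts on $\mathcal L_j$ by $\lambda_j^{-1}$.*
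3. *If $z'(\sigma)=bz(\sigma)\sigma(b)^{-1}$ with $b\in H(F^s)$, there is an isomorphism $\mathcal L^z\to\mathcal L^{z'}$ over $\mathrm{Ad}(b)$ that commutes with $\mathcal S_0$ and carries $g_{\mathfrak l}$ to $(bgb^{-1})_{\mathfrak l}$.*
4. *For $y\in Z^1(\mathcal E,Z)$ there is an isomorphism $Y:\mathcal L^z\to\mathcal L^{yz}$ over $J_z=J_{yz}$ that commutes with every $g_{\mathfrak l}$ and satisfies $sY=\tau_y(s)^{-1}Ys$ for $s\in\mathcal S_0$.*

*Proof.* (1) follows from functoriality of the pairing and Lemma 6.1.

(2) Write $s=t\mu(m)$ and choose $n\in\mathcal N$ over $u$. The product $u_0hn^{-1}$, formed in $H\rtimes A$, lies in $H$. Since $n$ is rational and $\psi$ is functorial, $(u_0hn^{-1},u\lambda)\in\tilde J_{u_0(z)}$. Define
$$s[h,\lambda]=\tilde\theta(n)\,\beta(m,\lambda)^{-1}\,(u\lambda)(t)^{-1}\,[u_0hn^{-1},u\lambda].\tag{6.2}$$
The right side does not depend on $n$, because $\tilde\theta$ extends $\theta$. By Lemma 3.3 it does not depend on the decomposition of $s$. It is multiplicative in $s$, by the cocycle relation for $\beta$ and the identity $t\mu(m)\,t'\mu(m')=t\,u(t')\,\mu(mm')$.

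Conjugation by $\iota(u_0^{-1}n)\in G(F)$ is an isomorphism $S_{\mathfrak l}\to S_{s\mathfrak l}$ that extends $u$, and we again denote it by $u$. On dual tori it corresponds to conjugation by $u_0^{-1}s$, which represents the same Weyl group element. Since $s\ell s^{-1}=\partial t\cdot\ell$, we get
$$\varphi_{s\mathfrak l}=u(\varphi_{\mathfrak l})\cdot\partial t .$$
The image of $u_0hn^{-1}$ under $\iota\circ u_0^{-1}$ is $\iota(h)\,\iota(u_0^{-1}n)^{-1}$. Therefore
$$(u_0h'n^{-1},u\lambda'\mid g\mid u_0hn^{-1},u\lambda)_{s\mathfrak l}=\big\langle u(\varphi_{\mathfrak l})\,\partial t,\ u(h'^{-1}gh,\lambda-\lambda')\big\rangle .$$
By Lemma 5.1 this equals $(h',\lambda'\mid g\mid h,\lambda)_{\mathfrak l}\cdot(u\lambda)(t)\,(u\lambda')(t)^{-1}$. Also $\beta(m,\lambda)=\beta(m,\lambda')$. For $g=1$, these two facts show that (6.2) respects the relations defining $\mathcal L$. For general $g$ they give $s\circ g_{\mathfrak l}=g_{s\mathfrak l}\circ s$.

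The action of $\hat S^+$ is the case $m=1$, $n=1$ of (6.2).

(3) Use $[h,\lambda]\mapsto[bh,\lambda]$.

(4) With $t_y$, $\lambda_y$, $d_y$ as in (5.1), put $Y[h,\lambda]=[ht_y,\lambda+\lambda_y]$. This substitution leaves all the symbols unchanged, so $Y$ is well defined and commutes with every $g_{\mathfrak l}$.

Since $d_y\in D(S/Z)$, we have $\lambda_y\in I_\Gamma P$. So (6.2) shows that $sY$ equals $Ys$ multiplied by
$$(u\lambda_y)(t)^{-1}\,\big\langle\varphi_S,\ (t_y^{-1}u(t_y),\ u\lambda_y-\lambda_y)\big\rangle .$$
As $u\in W(R)$, the map $1-u^{-1}$ is a homomorphism $S/Z\to S$. Its dual is $1-u:\hat S\to\hat S_{\rm sc}$. The factor is therefore $\langle(\partial t)^{-1}\cdot(1-u)\varphi_S,\ ud_y\rangle$.

From $s=t\mu(m)$ and $\varphi_0=\varphi_S\ell$ we get $c_s=\partial t\cdot((1-u)\varphi_S)^{-1}$. This cocycle is central, so $u$ fixes it. Hence the factor is $\langle c_s,d_y\rangle^{-1}=\tau_y(s)^{-1}$. ∎

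For $s\in\mathcal S_0$ we have $s\mathfrak l=(G,\iota,c_s\varphi)$. So (1) and (2) give
$$s\circ g_{\mathfrak l}=\omega_{c_s}(g)\,g_{\mathfrak l}\circ s.\tag{6.3}$$

## 7. Proof of the theorem

### 7.1 The space $V_z$

Keep the seed fixed. For $j\in J_z$, let $\pi^H_j$ be the model given by Proposition 4.2 for the pair $(jS,\theta\circ j^{-1})$ in $H_z$. For $h\in H_z(F)$, the map
$$B_h=I_h\,\pi^H_j(h)^{-1}:\pi^H_j\to\pi^H_{hj}$$
is $H_z(F)$-equivariant, and $B_hB_{h'}=B_{hh'}$.

Let $V_z$ be the space of families $v(j)\in\pi^H_j\otimes\mathcal L_j$ such that
$$v(hj)=(B_h\otimes h)\,v(j)\qquad(h\in H_z(F),\ j\in J_z).$$
The stabilizer $jS(F)$ acts by $\theta^{-1}$ through $B$ and by $\theta$ on $\mathcal L_j$. So this condition imposes nothing on a single value $v(j)$, and
$$V_z\cong\bigoplus_{j\in H_z(F)\backslash J_z}\pi^H_j .$$

For a lift $\mathfrak l$, an element $g\in G_z(F)$, and $s\in\mathcal S_0$ with image $u\in\Omega$, put
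$$(g_{\mathfrak l}v)(gj)=(I_g\otimes g_{\mathfrak l})\,v(j),\qquad(sv)(ju^{-1})=(1\otimes s)\,v(j).$$
The second formula makes sense because $j$ and $ju^{-1}$ define the same pair. The first preserves $V_z$ because $I_gB_hI_g^{-1}=B_{ghg^{-1}}$. The second preserves $V_z$ because $s$ commutes with $H_z(F)$ on $\mathcal L^z$, by (6.3).

An element $h\in H_z(F)$ acts on each value $v(j)$ by $\pi^H_j(h)$. Relation (6.3) holds on $V_z$.

The group $G_z(F)$ permutes the summands. The stabilizer of the summand of $j$ is $H_z(F)\,jS_{\mathfrak l}(F)$, and it acts as in Proposition 4.2(3). Hence, as a representation of $G_z(F)$,
$$V_z\cong\bigoplus_{j\in G_z(F)\backslash J_z}\pi_j.\tag{7.1}$$
So $V_z$ is semisimple of finite length, and its set of constituents is $\Pi_\varphi(G_z)$.

Let $\mathbb C[\mathcal S_\varphi]_z$ be the quotient of the group algebra on which $\hat Z$ acts by $\zeta_z^{-1}$.

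**Proposition 7.1.** *For every lift, the action of $\mathcal S_\varphi\subset\mathcal S_0$ gives an isomorphism $\mathbb C[\mathcal S_\varphi]_z\cong\mathrm{End}_{G_z(F)}V_z$.*

*Proof.* First let $G=H$. By (6.1) and Proposition 6.2(2), the primitive idempotents $p_j$ of $\mathbb C[\hat S^+]_z$ act as the projections onto the summands $\pi^H_j$. Choose $s_u\in\mathcal S_0$ over each $u\in\Omega$. The elements $s_up_j$ form a basis of $\mathbb C[\mathcal S_0]_z$, and $s_up_j$ maps the summand of $j$ isomorphically onto that of $ju^{-1}$.

The pairs defined by $j$ and $j'$ are conjugate exactly when $j'\in H_z(F)j\Omega$. By (R3), there are no other non-zero intertwiners between distinct summands. It therefore suffices to show that the $s_up_j$ with $ju^{-1}\in H_z(F)j$ form a basis of $\mathrm{End}_{H_z(F)}\pi^H_j$.

The relation $ju^{-1}=nj$ matches these $u$ bijectively with the classes $n\in N_{H_z}(jS)(F)_\theta/jS(F)$. By the definition of $V_z$, the element $s_u$ acts on $\pi^H_j$ as a non-zero multiple of $B_n^{-1}$. Now apply Proposition 4.2(4).

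For general $G$, the algebra $\mathrm{End}_{G_z(F)}V_z$ consists of the $G_z(F)$-invariants in $\mathbb C[\mathcal S_0]_z$. The latter has a basis of representatives $s$ of $\mathcal S_0/\hat Z$. By (6.3), each is an eigenvector for conjugation by $G_z(F)$, with character $\omega_{c_s}^{-1}$. By Lemma 6.1, this character is trivial exactly when $c_s$ is a coboundary in $Z(\hat G)$, that is, when $s\in\mathcal S_\varphi$. ∎

For $\rho\in\mathrm{Irr}(\mathcal S_\varphi,\zeta_z)$ put
$$\pi_z(\varphi,\rho)=(V_z\otimes\rho)^{\mathcal S_\varphi}.$$
By the double commutant theorem, this is a bijection onto $\Pi_\varphi(G_z)$, and
$$V_z\cong\bigoplus_\rho\pi_z(\varphi,\rho)\otimes\rho^\vee.\tag{7.2}$$

### 7.2 One family for all groups

Call two seeds equivalent if they differ by a pinned isomorphism and conjugation in the dual group. Choose one seed in each class, together with the auxiliary data of §6.

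Given any $(G,\varphi)$, there are $\iota$ and $\hat g\in\hat G_{\rm sc}$ such that $\mathfrak l=(G,\iota,\hat g\varphi\hat g^{-1})$ is a lift of exactly one chosen seed. These data identify rigid cocycles in $G_{\rm sc}$ with those in $H$, and they embed $\mathcal S_\varphi$ in $\mathcal S_0$. We define $\pi_z(\varphi,\rho)$ by means of $\mathfrak l$.

Another choice of $(\iota,\hat g)$ differs from this one by an element $s\in\mathcal S^\sharp$. It replaces $\mathfrak l$ by $s\mathfrak l$, replaces $z$ by $u_0(z)$, and composes the embedding of $\mathcal S_\varphi$ with $\mathrm{Ad}(s)$. By Propositions 4.2(2) and 6.2(2), the map
$$I_{u_0}\otimes s:\ V_z\to V_{u_0(z)}\tag{7.3}$$
is an isomorphism. It carries $g_{\mathfrak l}$ to $g_{s\mathfrak l}$, and it carries $s'\in\mathcal S_0$ to $ss's^{-1}$. So $\pi_z(\varphi,\rho)$ does not depend on the choice.

Conjugation by $Z(\hat G)$ multiplies $\varphi$ by a coboundary, which does not change the action of $G_z(F)$. Hence the family is invariant under $\hat G$-conjugation.

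### 7.3 The four properties

**(a)** First let $\eta=\eta_0$ and $z'=\eta_0(z)$. If $(\iota,\hat g)$ is chosen for $(G,\varphi)$, we may choose $(\eta_0\iota,\hat g)$ for $(G',\varphi')$. Both groups then act on the same space $V_z$, and by Proposition 6.2(1) the group $G_z(F)$ acts through $\eta_0$. By (7.2),
$$\pi_{z'}(\varphi',\rho')\circ\eta_0=(V_z\otimes\rho')^{\mathcal S_{\varphi'}}\cong\bigoplus_\rho\mathrm{Hom}_{\mathcal S_{\varphi'}}(\rho,\rho')\otimes\pi_z(\varphi,\rho).$$

Write ${}^bz(\sigma)=bz(\sigma)\sigma(b)^{-1}$. Proposition 6.2(3), together with Proposition 4.2(2) for $f=\mathrm{Ad}(b)$, gives
$$\pi_{{}^bz}(\varphi,\rho)\circ\mathrm{Ad}(b)\cong\pi_z(\varphi,\rho).$$
The map $1\otimes Y$ from Proposition 6.2(4) gives
$$\pi_z(\varphi,\rho)\cong\pi_{yz}(\varphi,\rho\otimes\tau_y).$$

For general $\eta$ we have $y_\eta z'={}^b\eta_0(z)$. So the last two identities, applied to $G'$, give
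$$\pi_{z'}(\varphi',\rho')\circ\mathrm{Ad}(b)\cong\pi_{\eta_0(z)}(\varphi',\rho'\otimes\tau_{y_\eta}).$$
Pulling back along $\eta_0$ proves the formula in (a).

Now let $\eta=\mathrm{Ad}(g)$ with $g\in(G_z)_{\rm ad}(F)$, and let $b$ lift $g$. Take $(h,\lambda)$ over $j$ and $(h',\lambda')$ over $gj$. In (5.1) we can use $(t_y,\lambda_y)=(h'^{-1}bh,\lambda-\lambda')$. Lemma 6.1, applied to $G_{\rm ad}$, then gives $\tau_{y_\eta}(s)=\omega_{c_s}(g)$.

**(b)** This follows from Proposition 6.2(1).

**(c)** Two embeddings $j$ and $j'$ are $G_z(F)$-conjugate exactly when $\lambda_j-\lambda_{j'}$ vanishes in $H^1(F,S_{\mathfrak l})$. By Tate–Nakayama duality, this means that $\lambda_j$ and $\lambda_{j'}$ agree on $\mathcal S_\varphi\cap\hat S_{\rm sc}$. So the summand $\pi_j$ of (7.1) is the $\lambda_j^{-1}$-isotypic part of $V_z$ for that group. Comparison with (7.2) proves (c).

**(d)** The space of $\mathfrak w$-coinvariants of $V_1$ is the same for all lifts of a seed. Suppose it is one-dimensional. Then $\mathcal S_0$ acts on it by a character $\delta$ that is trivial on $\hat Z$. Pinned automorphisms preserve $\mathfrak w$, so the maps (7.3) act on this line. Hence $\delta$ is invariant under $\mathcal S^\sharp$.

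For such a seed, twist the action of $\mathcal S_0$ on every $V_z$ by $\delta^{-1}$. Proposition 7.1, the argument of §7.2 and the proofs of (a) and (b) are unaffected. Statement (c) now holds with $j_0$ replaced by an embedding whose summand $\pi_j^H$ is generic. After the twist, the Whittaker functional is $\mathcal S_\varphi$-invariant, so it is non-zero on $V_1^{\mathcal S_\varphi}=\pi_1(\varphi,\mathbf 1)$. ∎
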